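\documentclass[12pt,a4paper,leqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Car}{\textup{Car}}

\numberwithin{equation}{section}

\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}

\theoremstyle{definition}
\newtheorem{ass}[equation]{Assumption}

\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}

\title[A short proof for bi-parameter square functions]{A short proof of the
boundedness criterion for bi-parameter square functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Martikainen's $T1$ theorem for bi-parameter square
functions. The operator is split into a paraproduct and two remainders. Both
remainders are controlled by the same one-parameter inequality, which we derive
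from a resolvent identity. The splitting also shows that the bi-parameter
Carleson condition is necessary.
\end{abstract}

\maketitle

\section{Introduction}
In this note we reprove the theorem of Martikainen \cite{Ma} on the estimate
\begin{equation}\label{eq:SF}
\iint_{\R^{m+1}_+} \iint_{\R^{n+1}_+} |\theta_{t_1, t_2} f(x_1, x_2)|^2
\frac{dx_1dt_1}{t_1}\frac{dx_2dt_2}{t_2} \lesssim \|f\|_{L^2(\R^{n+m})}^2.
\end{equation}
Here $\theta_{t_1,t_2}$ is an integral operator of non-convolution type. The
hypotheses are size and H\"older bounds for its kernel, combinations of these
with a Carleson condition in one variable, and a product Carleson condition for
$\theta_{t_1,t_2}1$.

The proof in \cite{Ma} averages over random dyadic grids to reduce to good
cubes, expands $f$ in the product Haar basis, and distinguishes sixteen relative
positions of two rectangles. Cao and Xue \cite{CX1, CX2} carried this scheme over
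to $g_\lambda^*$ functions and to non-doubling measures. For kernels with
cancellation in each variable, where no paraproducts occur, see also
Hart--Monguzzi \cite{HM}.

Our argument has three terms, and it needs no random grids, no expansion of $f$
and no summation over pairs of scales. It rests on one inequality,
Proposition \ref{prop:key}: a one-parameter square function is bounded once its
dyadic paraproduct has been subtracted. With scalar kernels this inequality turns
the mixed hypotheses into bounds for operator norms. With operator-valued kernels
it then removes the two parameters one after the other. Beyond basic integration
theory we only quote Plancherel's theorem and the $L^2$ bound for the dyadic
maximal function.

Several of the ideas are borrowed. To read a bi-parameter kernel as an
operator-valued one-parameter kernel is the method of Journ\'e \cite{Jo}. For
singular integrals, Grau de la Herr\'an \cite{Gr} showed that the mixed conditions
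of Pott--Villarroya \cite{PV} are equivalent to those of Journ\'e, and
Section \ref{sec:S12} uses a square function counterpart of one implication.
The scalar one-parameter theory is classical, see Christ--Journ\'e \cite{CJ} and
Semmes \cite{Se}, and the subtraction of the paraproduct goes back to
Coifman--Meyer \cite{CM}. Our proof of Proposition \ref{prop:key} is modelled on
the principal part approximation from the Kato problem \cite{AHLMT, AKM}, which
also combines dyadic averages with a resolvent (see \cite{Ha} for a principal part
approximation for operators of fractional order). We use the resolvent of the
fractional Laplacian, for which a single Gagliardo seminorm controls both the
low and the high frequencies.

\section{The main theorem}
\subsection{Bi-parameter square functions}
Points of $\R^{d+1}_+$ are written $p = (x,t)$, and $d\mu_d(p) = dx\,dt/t$.
Given a dyadic grid $\D_d$ in $\R^d$ and a cube $I \in \D_d$ of sidelength
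$\ell(I)$, put
\[
W_I = I \times [\ell(I)/2, \ell(I)), \qquad \widehat I = I \times (0,\ell(I)).
\]
The sets $W_I$ partition $\R^{d+1}_+$, and the sets $W_Q$ with $Q \subset I$
partition $\widehat I$. We write $I(p)$ for the cube $I$ with $p \in W_I$, and
$\langle g \rangle_E$ for the average of $g$ over $E$. Throughout, one product
grid $\D = \D_n \times \D_m$ is fixed, and $\mu = \mu_n \times \mu_m$.

Let $s = s(p_1,p_2,y_1,y_2)$ be a measurable complex function of
$p_1 = (x_1,t_1) \in \R^{n+1}_+$, $p_2 = (x_2,t_2) \in \R^{m+1}_+$ and
$(y_1,y_2) \in \R^{n+m}$. We study
\[
\theta f(p_1,p_2) = \theta_{t_1,t_2}f(x_1,x_2)
= \iint_{\R^{n+m}} s(p_1,p_2,y_1,y_2) f(y_1,y_2)\,dy_1\,dy_2.
\]
For $i = 1,2$, let $\Delta_i$ subtract from a function its value with $y_i$
replaced by $z_i$. Here $z_i$ is an arbitrary point with $|y_i - z_i| < t_i/2$.
For fixed $\alpha, \beta > 0$ we abbreviate
\begin{align*}
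a_1 &= \frac{t_1^{\alpha}}{(t_1 + |x_1-y_1|)^{n+\alpha}}, &
a_2 &= \frac{t_2^{\beta}}{(t_2 + |x_2-y_2|)^{m+\beta}}, \\
b_1 &= \frac{|y_1-z_1|^{\alpha}}{(t_1 + |x_1-y_1|)^{n+\alpha}}, &
b_2 &= \frac{|y_2-z_2|^{\beta}}{(t_2 + |x_2-y_2|)^{m+\beta}}.
\end{align*}

\begin{ass}[Size and H\"older estimates]\label{ass:1}
We have
\[
|s| \lesssim a_1a_2, \qquad |\Delta_1 s| \lesssim b_1a_2, \qquad
|\Delta_2 s| \lesssim a_1b_2, \qquad |\Delta_1\Delta_2 s| \lesssim b_1b_2.
\]
\end{ass}

\begin{ass}[Mixed Carleson estimates]\label{ass:2}
For all $I \in \D_n$ and $J \in \D_m$, and all values of the free variables,
\begin{align*}
\Big\| \int_I s\,dy_1 \Big\|_{L^2(\widehat I, \mu_n)} &\lesssim |I|^{1/2} a_2, &
\Big\| \int_I \Delta_2 s\,dy_1 \Big\|_{L^2(\widehat I, \mu_n)} &\lesssim |I|^{1/2} b_2, \\
\Big\| \int_J s\,dy_2 \Big\|_{L^2(\widehat J, \mu_m)} &\lesssim a_1 |J|^{1/2}, &
\Big\| \int_J \Delta_1 s\,dy_2 \Big\|_{L^2(\widehat J, \mu_m)} &\lesssim b_1 |J|^{1/2}.
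\end{align*}
\end{ass}

\begin{ass}[Bi-parameter Carleson condition]\label{ass:3}
If $\Omega$ is a union of rectangles from $\D$ and $|\Omega| < \infty$, then
\[
\sum_{\substack{I \times J \in \D \\ I \times J \subset \Omega}} C_{IJ} \lesssim |\Omega|,
\qquad \text{where } C_{IJ} = \int_{W_I \times W_J} |\theta 1|^2\,d\mu.
\]
\end{ass}

\begin{rem}
These are the assumptions of \cite{Ma}, except that there the second one is
imposed for all cubes and the third one for all grids. The following statement
therefore contains the main theorem of \cite{Ma}.
\end{rem}

\begin{thm}\label{thm:main}
Under Assumptions \ref{ass:1}, \ref{ass:2} and \ref{ass:3}, the estimate
\eqref{eq:SF} holds for every $f \in L^2(\R^{n+m})$. The constant depends only on
$n$, $m$, $\alpha$, $\beta$ and the constants in the assumptions.
\end{thm}

\subsection{Strategy of the proof}
The quantities $a_i$ and $b_i$ can only grow when the exponents are lowered.
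Hence we may assume that
\[
0 < \alpha = \beta \le 1/2.
\]
Fix $f \in L^2(\R^{n+m})$ and put $f_I(y_2) = \langle f(\cdot,y_2) \rangle_I$.
We split
\begin{equation}\label{eq:split}
\theta f = S_1 + S_2 + S_{\Car},
\end{equation}
where, for $(p_1,p_2) \in W_I \times W_J$,
\begin{align*}
S_1(p_1,p_2) &= \iint s(p_1,p_2,y_1,y_2)\,[f(y_1,y_2) - f_I(y_2)]\,dy_1\,dy_2, \\
S_2(p_1,p_2) &= \iint s(p_1,p_2,y_1,y_2)\,[f_I(y_2) - \langle f \rangle_{I \times J}]\,dy_1\,dy_2, \\
S_{\Car}(p_1,p_2) &= \theta 1(p_1,p_2)\,\langle f \rangle_{I \times J}.
\end{align*}
The integrals converge absolutely, since $a_i \in L^1 \cap L^2$ as a function of
$y_i$. We have to bound each term in $L^2(\mu)$. The term $S_{\Car}$ is handled
by the Carleson embedding in Section \ref{sec:Car}. In Section \ref{sec:one} we
estimate a general one-parameter remainder, and in Section \ref{sec:S12} we
recognize $S_1$ and $S_2$ as remainders of this kind.

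\section{The term $S_{\Car}$}\label{sec:Car}
We need the Carleson embedding for both cubes and rectangles. We include the
standard proof, which is also the one used in \cite{Ma}.

\begin{lem}\label{lem:Car}
Let $\mathcal{Q}$ be $\D_d$ or $\D_n \times \D_m$. Suppose that the numbers
$c_Q \ge 0$, $Q \in \mathcal{Q}$, satisfy $\sum_{Q \subset \Omega} c_Q \le B|\Omega|$
whenever $\Omega$ is a union of members of $\mathcal{Q}$ and $|\Omega| < \infty$. Then
\[
\sum_{Q \in \mathcal{Q}} c_Q |\langle g \rangle_Q|^2 \le 16 B \|g\|_2^2, \qquad g \in L^2.
\]
If $\mathcal{Q} = \D_d$, it is enough to check the hypothesis for $\Omega \in \D_d$.
\end{lem}
\begin{proof}
Let $Mg = \sup_{Q \in \mathcal{Q}} 1_Q \langle |g| \rangle_Q$. For cubes, the
dyadic maximal inequality says that $\|Mg\|_2 \le 2\|g\|_2$. For rectangles, $M$ is
dominated by the composition of the maximal operators in the two variables, so that
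$\|Mg\|_2 \le 4\|g\|_2$. The set $\{Mg > \lambda\}$ has finite measure and is the
union of those $Q$ for which $\langle |g| \rangle_Q > \lambda$. Thus
\[
\sum_Q c_Q \langle |g| \rangle_Q^2
= \int_0^\infty 2\lambda \sum_{Q:\, \langle |g| \rangle_Q > \lambda} c_Q\,d\lambda
\le B \int_0^\infty 2\lambda\, |\{Mg > \lambda\}|\,d\lambda = B\|Mg\|_2^2.
\]
For the last claim, sum over the maximal dyadic cubes contained in $\Omega$.
\end{proof}

By the lemma and Assumption \ref{ass:3},
\begin{equation}\label{eq:Car}
\|S_{\Car}\|_{L^2(\mu)}^2 = \sum_{I \times J \in \D} C_{IJ} |\langle f \rangle_{I \times J}|^2
\lesssim \|f\|_2^2.
\end{equation}

\section{The one-parameter remainder}\label{sec:one}
In this section we work in $\R^d$, and implicit constants depend only on $d$ and
$\alpha \in (0,1/2]$. Put $\varphi_t(h) = t^\alpha (t+|h|)^{-d-\alpha}$, so that
$\int \varphi_t \lesssim 1$.

Let $H$ and $H'$ be separable Hilbert spaces. We write $|\cdot|$ for their norms
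and for the operator norm, and $\|\cdot\|_2$ for $L^2$ norms over $\R^d$. Consider
linear operators $K(p,y) \colon H \to H'$, where $p = (x,t) \in \R^{d+1}_+$ and
$y \in \R^d$, such that $(p,y) \mapsto K(p,y)v$ is measurable for each $v \in H$.
We call $K$ a \emph{standard kernel with constant $A$} if
\begin{align*}
|K(p,y)| &\le A\varphi_t(x-y), \\
|K(p,y) - K(p,z)| &\le A (|y-z|/t)^\alpha \varphi_t(x-y) \qquad \text{for } |y-z| < t/2.
\end{align*}
The associated \emph{remainder} is
\[
R_K F(p) = \int_{\R^d} K(p,y)\,[F(y) - \langle F \rangle_{I(p)}]\,dy,
\qquad F \in L^2(\R^d;H).
\]

\begin{prop}\label{prop:key}
If $K$ is a standard kernel with constant $A$, then
\[
\|R_K F\|_{L^2(\mu_d;H')} \lesssim A\|F\|_2.
\]
\end{prop}
\begin{proof}
We may take $A = 1$. Write $R_t g(x) = R_K g(x,t)$ and $\delta_h g = g(\cdot + h) - g$,
and put
\[
\rho_t(h) = \min(1, |h|/t)^\alpha, \qquad d\nu_t(h) = \frac{t^\alpha\,dh}{|h|^{d+\alpha}}.
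\]
Then $\varphi_t(h)\,dh \le \rho_t(h)\,d\nu_t(h)$, and by scaling
\[
\int \rho_t^2\,d\nu_t = \int \min(|h|^\alpha, |h|^{-\alpha}) \frac{dh}{|h|^d} \lesssim 1.
\]

\emph{Step 1: two bounds at a fixed scale.} We claim that for $g \in L^2(\R^d;H)$,
\begin{align}
\|R_t g\|_2 &\lesssim \int \varphi_t(h) \|\delta_h g\|_2\,dh, \label{eq:low} \\
\|R_t \delta_h g\|_2 &\lesssim \rho_t(h) \|g\|_2, \qquad h \in \R^d. \label{eq:high}
\end{align}
Let $p = (x,t)$ and $I = I(p)$. Add and subtract $g(x)$ in the bracket defining
$R_t g(x)$. Since $|I|^{-1} 1_I(y) \lesssim \varphi_t(x-y)$, the size bound gives
\[
|R_t g(x)| \lesssim \int \varphi_t(x-y) |g(y) - g(x)|\,dy + |g(x) - \langle g \rangle_I|
\lesssim \int \varphi_t(h) |\delta_h g(x)|\,dh.
\]
Now \eqref{eq:low} follows from Minkowski's inequality. In particular
$\|R_t g\|_2 \lesssim \|g\|_2$, which proves \eqref{eq:high} for $|h| \ge t/2$.

For $|h| < t/2$ a change of variables moves the difference onto the kernel:
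\[
|R_t \delta_h g(x)| \lesssim \Big| \int [K(p,y-h) - K(p,y)] g(y)\,dy \Big|
+ \frac{1}{|I|} \int_{I \triangle (I+h)} |g|.
\]
The set $I \triangle (I+h)$ lies in $3I$ and has measure $\lesssim (|h|/t)|I|$.
By the H\"older bound and the Cauchy--Schwarz inequality,
\[
|R_t \delta_h g(x)| \lesssim \Big(\frac{|h|}{t}\Big)^{\alpha} (\varphi_t * |g|)(x)
+ \Big(\frac{|h|}{t}\Big)^{1/2} \Big( \frac{1}{|I|} \int_{3I} |g|^2 \Big)^{1/2}.
\]
Taking $L^2$ norms in $x$ gives \eqref{eq:high}, because $\alpha \le 1/2$ and the
cubes $3I$ of one generation have bounded overlap.

\emph{Step 2: the resolvent.} The operator $\delta_{-h}\delta_h$ is the Fourier
multiplier with symbol $|e^{ih\cdot\xi} - 1|^2$. By rotation and scaling,
\[
\sigma_t(\xi) := \int |e^{ih\cdot\xi} - 1|^2\,d\nu_t(h) = c\,|t\xi|^\alpha,
\qquad c = c(d,\alpha) \in (0,\infty).
\]
Define $u_t \in L^2(\R^d;H)$ by $\widehat{u_t} = \widehat F/(1+\sigma_t)$, using
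the unitary Fourier transform. Then
\begin{equation}\label{eq:res}
F = u_t + \lim_{\epsilon \to 0} \int_{|h| > \epsilon} \delta_{-h} \delta_h u_t\,d\nu_t(h),
\end{equation}
where the limit exists in $L^2(\R^d;H)$ by dominated convergence on the Fourier side.

Apply the bounded operator $R_t$ to \eqref{eq:res}. Use \eqref{eq:low} with
$g = u_t$ for the first term, and \eqref{eq:high} with $g = \delta_h u_t$ for the
second. Both give the same bound, so that
\[
\|R_t F\|_2 \lesssim \int \rho_t(h) \|\delta_h u_t\|_2\,d\nu_t(h).
\]
By the Cauchy--Schwarz inequality and Plancherel's theorem (which extends to
$H$-valued functions coordinatewise),
\[
\|R_t F\|_2^2 \lesssim \int \|\delta_h u_t\|_2^2\,d\nu_t(h)
= \int_{\R^d} \frac{\sigma_t(\xi)}{(1+\sigma_t(\xi))^2}\, |\widehat F(\xi)|^2\,d\xi.
\]
It remains to integrate in $t$ and to note that for $\xi \ne 0$,
\[
\int_0^\infty \frac{\sigma_t(\xi)}{(1+\sigma_t(\xi))^2} \frac{dt}{t}
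= \frac{1}{\alpha} \int_0^\infty \frac{d\sigma}{(1+\sigma)^2} = \frac{1}{\alpha}. \qedhere
\]
\end{proof}

For a scalar standard kernel $k$ define
\[
T_k g(p) = \int k(p,y) g(y)\,dy, \qquad \Pi_k g(p) = T_k 1(p)\, \langle g \rangle_{I(p)}.
\]
Both operators depend linearly on $k$, and $T_k = \Pi_k + R_k$. Let $[k]$ be the
least $A$ such that $k$ is standard with constant $A$ and
\[
\|T_k 1_I\|_{L^2(\widehat I, \mu_d)} \le A|I|^{1/2} \qquad \text{for all } I \in \D_d.
\]
The one-parameter $T1$ theorem now follows at once.

\begin{lem}\label{lem:T1}
The operators $T_k$ and $\Pi_k$ map $L^2(\R^d)$ to $L^2(\mu_d)$ with norm $\lesssim [k]$.
\end{lem}
\begin{proof}
Put $c_Q = \int_{W_Q} |T_k 1|^2\,d\mu_d$, so that
$\|\Pi_k g\|_{L^2(\mu_d)}^2 = \sum_Q c_Q |\langle g \rangle_Q|^2$.
If $I \in \D_d$, then on $\widehat I$ we have $T_k 1 = \Pi_k 1_I = T_k 1_I - R_k 1_I$.
Proposition \ref{prop:key} with $F = 1_I$ therefore gives
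\[
\sum_{Q \subset I} c_Q = \|T_k 1_I - R_k 1_I\|_{L^2(\widehat I, \mu_d)}^2 \lesssim [k]^2 |I|.
\]
The bound for $\Pi_k$ follows from Lemma \ref{lem:Car}, and then the bound for
$T_k = \Pi_k + R_k$ follows from Proposition \ref{prop:key}.
\end{proof}

\section{The terms $S_1$ and $S_2$}\label{sec:S12}
Below, $H$ and $H'$ are $L^2$ spaces. The measurability of the operator-valued
kernels, and the fact that the $H'$-valued integrals can be computed pointwise
almost everywhere, follow from Fubini's theorem after pairing with indicators of
compact sets.

\subsubsection*{Term $S_1$}
Freeze $(p_1,y_1)$ and consider the scalar kernel
$k_{p_1,y_1}(p_2,y_2) = s(p_1,p_2,y_1,y_2)$ on $\R^m$. The three bounds in
Assumptions \ref{ass:1} and \ref{ass:2} that contain $a_1$, and the three that
contain $b_1$, say respectively that
\[
[k_{p_1,y_1}] \lesssim a_1 \qquad \text{and} \qquad
[k_{p_1,y_1} - k_{p_1,z_1}] \lesssim b_1.
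\]
By Lemma \ref{lem:T1} and the linearity of $k \mapsto T_k$, the operators
\[
K(p_1,y_1) = T_{k_{p_1,y_1}} \colon L^2(\R^m) \to L^2(\mu_m)
\]
form a standard kernel on $\R^n$ with constant $\lesssim 1$. Let
$F(y_1) = f(y_1,\cdot)$. Since $\langle F \rangle_I = f_I$, we have
\[
\big( K(p_1,y_1)[F(y_1) - \langle F \rangle_I] \big)(p_2)
= \int s(p_1,p_2,y_1,y_2)\,[f(y_1,y_2) - f_I(y_2)]\,dy_2.
\]
Taking $I = I(p_1)$ and integrating in $y_1$, we see that
$S_1(p_1,\cdot) = R_K F(p_1)$. Proposition \ref{prop:key} gives
\begin{equation}\label{eq:S1}
\|S_1\|_{L^2(\mu)} \lesssim \|f\|_2.
\end{equation}

\subsubsection*{Term $S_2$}
Now freeze $(p_2,y_2)$ and put $l_{p_2,y_2}(p_1,y_1) = s(p_1,p_2,y_1,y_2)$. The
bounds that contain $a_2$, and those that contain $b_2$, say that
\[
[l_{p_2,y_2}] \lesssim a_2 \qquad \text{and} \qquad
[l_{p_2,y_2} - l_{p_2,z_2}] \lesssim b_2.
\]
This time we use the paraproducts of Lemma \ref{lem:T1}. The operators
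\[
L(p_2,y_2) = \Pi_{l_{p_2,y_2}} \colon L^2(\R^n) \to L^2(\mu_n)
\]
form a standard kernel on $\R^m$ with constant $\lesssim 1$. Let
$G(y_2) = f(\cdot,y_2)$. For $(p_1,p_2) \in W_I \times W_J$ we have
\[
\big( L(p_2,y_2)[G(y_2) - \langle G \rangle_J] \big)(p_1)
= [f_I(y_2) - \langle f \rangle_{I \times J}] \int s(p_1,p_2,y_1,y_2)\,dy_1.
\]
Integrating in $y_2$, we see that $S_2(\cdot,p_2) = R_L G(p_2)$.
Proposition \ref{prop:key} gives
\begin{equation}\label{eq:S2}
\|S_2\|_{L^2(\mu)} \lesssim \|f\|_2.
\end{equation}

Theorem \ref{thm:main} follows from \eqref{eq:split}, \eqref{eq:Car},
\eqref{eq:S1} and \eqref{eq:S2}. \qed

\appendix
\section{Necessity of the Carleson condition}
The splitting \eqref{eq:split} can also be read backwards.

\begin{prop}
Suppose that Assumptions \ref{ass:1} and \ref{ass:2} hold, and that \eqref{eq:SF}
holds for all $f \in L^2(\R^{n+m})$. Then Assumption \ref{ass:3} holds.
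\end{prop}
\begin{proof}
Assumption \ref{ass:3} was not used for \eqref{eq:S1} and \eqref{eq:S2}. Take
$f = 1_\Omega$. Since $\langle f \rangle_{I \times J} = 1$ for
$I \times J \subset \Omega$, we get
\[
\sum_{I \times J \subset \Omega} C_{IJ} \le \|S_{\Car}\|_{L^2(\mu)}^2
= \|\theta f - S_1 - S_2\|_{L^2(\mu)}^2 \lesssim |\Omega|. \qedhere
\]
\end{proof}

In \cite[Appendix A]{Ma} necessity is proved, by means of Journ\'e's covering
lemma, for tensor products of two bounded one-parameter square functions whose
kernels satisfy the size estimate. That result needs no H\"older estimates,
whereas the one above needs no tensor structure.

\end{document}
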